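\documentclass[a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate,a4wide,cite,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ao}{\mathsf{A}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Zn}{\mathbb{Z}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\operatorname*{av}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\begin{document}
\title{Maximal incompatibility of observables with many outcomes: A dimension-free Laguerre bound}
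\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how incompatible $k$ quantum observables with $n$ outcomes can be when the dimension of the system is unrestricted. A conjecture of Designolle and Farkas predicts that their generalised robustness is at least $\lambda_{k,n}/k$, where $\lambda_{k,n}$ is the largest root of a rescaled Laguerre polynomial. This bound was known for two observables and for two outcomes. We prove it for every $k$ and all $n\geq 8k^4$; if $k\leq5$, then $n\geq 9k$ suffices. For all $n\geq9k$ it holds up to a factor $1-5k^2/n^2$. Consequently, the least possible robustness is $1/k+(2+o(1))/\sqrt{kn}$ when $k\to\infty$ and $k/n\to0$, and Haar random sharp observables achieve this value. We also prove the spectral form of the bound, for all $k$ and $n$ and arbitrary ranks: from any $k$ sharp observables one can pick one projection each so that the sum has norm at least $\lambda_{k,n}$.
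\end{abstract}

\section{Introduction}

Any finite family of quantum observables becomes jointly measurable after enough noise has been added, and the amount required is a natural measure of its incompatibility \cite{HSTZ14,HMZ16}. When the noise is arbitrary, the largest visibility allowing a joint measurement is the \emph{generalised robustness} $\eta$. Its inverse is the greatest advantage that the family offers in state discrimination \cite{CHT19,SSC19,UKSYG19}, and it bounds the steering violations that the family can produce.

A basic problem is to find the infimum $\eta_{k,n}$ of the robustness over all families of $k$ observables with $n$ outcomes, in all dimensions. The answer is known in two cases. For pairs, $\eta_{2,n}=(1+1/\sqrt n)/2$, attained by mutually unbiased observables \cite{DFK19,TFRBK21}. For binary observables, $\eta_{k,2}=(1+1/\sqrt k)/2$, attained by anticommuting ones \cite{Des26}. In the remaining cases, Designolle \cite{Des26} obtained lower bounds from joint measurements that are polynomials in the given effects, and arranged such constructions into a sum-of-squares hierarchy.

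Let $\lambda_{k,n}$ be the largest real root of
\begin{equation}\label{eq:pk}
p_k(t)=\Big(1-\frac1n\frac{\mathrm d}{\mathrm dt}\Big)^k t^n .
\end{equation}
This number arises in the study of $k$-fold unbiased bases and measurements \cite{DSFB19,DF26}. On numerical grounds, Designolle and Farkas \cite{DF26} conjectured that the hierarchy converges to $\lambda_{k,n}/k$ for all $k$ and $n$. As a statement about observables, their conjecture gives the \emph{Laguerre bound}
\begin{equation}\label{eq:conj}
\eta_{k,n}\geq \frac{\lambda_{k,n}}k .
\end{equation}

Our main result, Theorem \ref{thm:main}, is that \eqref{eq:conj} holds whenever $n\geq8k^4$. Thus, for each number of observables, only finitely many values of $n$ are left undecided. In the wider range $n\geq9k$ we prove \eqref{eq:conj} up to a small relative error, and this yields
\begin{equation}\label{eq:asym}
\Big(1+\sqrt{\frac kn}\Big)^2-\frac8{\sqrt n}-\frac{9k^2}{n^2}\ \leq\ k\,\eta_{k,n}\ \leq\ \Big(1+\sqrt{\frac kn}\Big)^2 .
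\end{equation}
We do not prove \eqref{eq:conj} for all pairs $(k,n)$, and we make no claim about the convergence of the hierarchy.

A related question concerns sharp observables, whose robustness is usually estimated from above by the largest norm of a sum of $k$ projections, one from each observable \cite{DSFB19}. The optimality of $k$-fold unbiased measurements for this estimate is shown in \cite{DF26} for rank-one projections and in some special cases of higher rank. Theorem \ref{thm:spec} gives the corresponding lower bound $\lambda_{k,n}$ for all $k$, $n$ and ranks.

The proofs do not construct a joint measurement. We pass to the dual problem, draw the outcomes at random, and follow a resolvent while the observables are added one at a time. Averaging over their order and using convexity reduces its growth to a scalar recursion, which breaks down exactly at $\lambda_{k,n}$. Recursions of this kind go back to Heilmann and Lieb \cite{HL72}. The polynomials \eqref{eq:pk} are also the expected characteristic polynomials of sums of independent isotropic rank-one matrices \cite{MSS14}, but our argument uses no determinants and is insensitive to rank.

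The paper is organised as follows. Section \ref{sec:bounds} contains the spectral bound, the resolvent recursion and the main theorem. In Section \ref{sec:sharp} we compare the lower bounds with concrete families and derive \eqref{eq:asym}. Section \ref{sec:concl} discusses what remains open, and Appendix \ref{app} proves two tail estimates.

\subsection{Observables and robustness}

Throughout, $k,n\geq2$, $[k]=\{1,\dots,k\}$ and $\gamma=k/n$. The systems are finite-dimensional, with no bound on the dimension.

\paragraph{Observables} An \emph{observable} on a Hilbert space $\Hc$ is a finite family of positive operators with sum $\id$; it is \emph{sharp} if these are projections. We consider tuples $\Ao=(\Ao_1,\dots,\Ao_k)$ of observables with outcomes in $\Zn$. An observable $\Mo$ with outcomes $\vec a\in\Zn^k$ has marginals $\Mo_{[x]}(a)=\sum_{\vec a:\,a_x=a}\Mo(\vec a)$.

\paragraph{The generalised robustness} We set
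\[
\eta(\Ao)=\max\{\eta\ :\ \text{there is an observable $\Mo$ with }\Mo_{[x]}(a)\geq\eta\,\Ao_x(a)\ \ \forall x,a\},
\]
and $\eta_{k,n}=\inf_{\Hc,\Ao}\eta(\Ao)$. Smaller values mean greater incompatibility. This semidefinite program is strictly feasible, so it equals its dual \cite{DFK19}:
\begin{equation}\label{eq:dual}
\eta(\Ao)=\min\Big\{\Tr Y\ :\ X_x(a)\geq0,\ \ \sum_xX_x(a_x)\leq Y\ \ \forall\vec a,\ \ \sum_{x,a}\Tr\{X_x(a)\Ao_x(a)\}=1\Big\}.
\end{equation}

\paragraph{The spectral estimate} For sharp observables, choosing $X_x(a)$ proportional to $\Ao_x(a)$ and $Y$ proportional to $\id$ gives \cite{DSFB19,DFK19}
\begin{equation}\label{eq:Lambda}
\eta(\Ao)\leq\frac{\Lambda(\Ao)}k,\qquad \Lambda(\Ao)=\max_{\vec a}\Big\Vert\sum_x\Ao_x(a_x)\Big\Vert .
\end{equation}

\paragraph{Averages} The symbol $\E$ is the expectation over a uniformly distributed $\vec a\in\Zn^k$, and $\av$ is the uniform average over the indicated indices or subsets of $[k]$. For $J\subseteq[k]$ we introduce the random operator $P_J=\sum_{y\in J}\Ao_y(a_y)$.

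\subsection{Laguerre roots}

For $t>0$, and as long as the denominators are positive, define
\begin{equation}\label{eq:rec}
r_0(t)=1,\qquad r_j(t)=1+\frac jn\,\frac{r_{j-1}(t)}{t-r_{j-1}(t)} .
\end{equation}

\begin{proposition}\label{prop:lag}
The root $\lambda=\lambda_{k,n}$ has the following properties.
\begin{enumerate}[(i)]
\item $t>\lambda$ if and only if $r_j(t)<t$ for $j=0,\dots,k-1$.
\item $1=r_0(\lambda)\leq\dots\leq r_{k-2}(\lambda)<r_{k-1}(\lambda)=\lambda$.
\item $\lambda<(1+\sqrt\gamma)^2$. If $n\geq k$, then $\lambda\geq(1+\sqrt\gamma)^2-8/\sqrt n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i), (ii) Put $t_{-1}=0$ and $t_0=1$. Inductively, for $j\geq1$ the function $r_j$ is continuous on $(t_{j-1},\infty)$ and decreases there from $+\infty$. Hence it has a unique fixed point $t_j>t_{j-1}$, and $r_0(t),\dots,r_j(t)<t$ exactly when $t>t_j$.

From \eqref{eq:pk} we have $p_j=p_{j-1}-p_{j-1}'/n$ and $tp_j'=np_j+(j/n)p_{j-1}'$. By induction, on $(t_{j-1},\infty)$ these identities give $p_j>0$, $r_j=tp_j'/(np_j)$ and $p_{j+1}=p_j(1-r_j/t)$. Therefore $\lambda=t_{k-1}$. Monotonicity in $j$ follows by induction from \eqref{eq:rec}.

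(iii) For $t=(1+\sqrt\gamma)^2$ and $j\leq k$, the recursion preserves the inequality $r_j\leq1+\sqrt\gamma<t$, so (i) gives the upper bound.

For $n\geq k$, Rodrigues' formula shows that $n\lambda$ is the largest zero of the Laguerre polynomial $L_k^{(n-k)}$. By the three-term recurrence \cite{Sze}, it is the largest eigenvalue of the symmetric tridiagonal matrix with diagonal entries $2i+n-k+1$ ($0\leq i<k$) and off-diagonal entries $\sqrt{i(i+n-k)}$ ($1\leq i<k$). Testing on the indicator of the last $\ell=\lceil\sqrt k\,\rceil$ coordinates, we get
\[
n\lambda\geq n+k-\ell+2\Big(1-\frac1\ell\Big)\Big(1-\frac\ell k\Big)\sqrt{kn}\geq(\sqrt n+\sqrt k)^2-8\sqrt n .\qedhere
\]
\end{proof}

\section{Universal lower bounds}\label{sec:bounds}

We begin with $\Lambda(\Ao)$, for which the recursion \eqref{eq:rec} appears in its simplest form. We then adapt the argument to an arbitrary feasible point of \eqref{eq:dual}.

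\subsection{The spectral bound}

\begin{theorem}\label{thm:spec}
For all $k,n\geq2$ and all sharp observables $\Ao_1,\dots,\Ao_k$ with $n$ outcomes, $\Lambda(\Ao)\geq\lambda_{k,n}$.
\end{theorem}
\begin{proof}
Let $t>\Lambda(\Ao)$, let $\tau$ be the normalised trace, and put $R_J=(\id-P_J/t)^{-1}$ and $q_J=\E\,\tau(R_J)$. For $y\in J$, set $Z_y(a)=\Ao_y(a)R_{J\setminus y}\Ao_y(a)$. Since $\Ao_y(a)/t<R_{J\setminus y}^{-1}$, we have $0\leq Z_y(a)<t\id$.

The operators $Z_y(a)$, $a\in\Zn$, have orthogonal supports, and their sum $Z_y$ has the same trace as $R_{J\setminus y}$. In particular, $q_{J\setminus y}<t$. Let $g(z)=z/(t-z)$. The resolvent identity gives $\Ao_y(a_y)R_J\Ao_y(a_y)/t=g(Z_y(a_y))$. Using $R_J=\id+P_JR_J/t$ and then the convexity of $g$, we obtain
\[
q_J=1+\frac1n\sum_{y\in J}\E\,\tau\big(g(Z_y)\big)\geq1+\frac1n\sum_{y\in J}g(q_{J\setminus y}).
\]
As $g$ is increasing, induction yields $r_{|J|}(t)\leq q_J<t$ for $|J|\leq k-1$. Thus $t>\lambda_{k,n}$ by Proposition \ref{prop:lag}, item (i).
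\end{proof}

\begin{remark}
Theorem \ref{thm:spec} limits the strength of fine-grained uncertainty relations \cite{OW10}: there is always a state in which the outcomes of $k$ sharp observables can be guessed with average probability at least $\lambda_{k,n}/k$. It also shows that \eqref{eq:Lambda} can never produce a counterexample to \eqref{eq:conj}.
\end{remark}

\subsection{Witnesses and the resolvent recursion}

In the rest of this section and in the Appendix, we fix $t=\lambda_{k,n}$ and write $r_j=r_j(t)$.

\begin{definition}
Let $\varepsilon\geq0$. An \emph{$\varepsilon$-witness} consists of sharp observables $\Ao_x$ on a space $\Hc$, positive operators $B_x(a)$ on a space $\Kc$, and a vector $\psi\in\Hc\otimes\Kc$ such that, with $H_x=\sum_a\Ao_x(a)\otimes B_x(a)$,
\begin{equation}\label{eq:wit}
\sum_xB_x(a_x)<\frac{\id}{1+\varepsilon}\quad\forall\vec a,\qquad
\ip\psi{H_x\psi}=\frac1t\quad\forall x,\qquad
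\av_xH_x\psi=\frac{1+\varepsilon}t\,\psi .
\end{equation}
\end{definition}

The next statement is a normalised form of the correspondence between incompatibility and steering \cite{UBGP15}.

\begin{proposition}\label{prop:wit}
If $k\,\eta_{k,n}<t/(1+\varepsilon)^2$, then an $\varepsilon$-witness exists.
\end{proposition}
\begin{proof}
Choose $\Ao$ and a feasible point of \eqref{eq:dual} with $k\Tr Y<t/(1+\varepsilon)^2$. After a small increase, $Y$ is invertible. Set $B_x(a)=(Y^{-1/2}X_x(a)Y^{-1/2})^{T}$, so that $\sum_xB_x(a_x)\leq\id$. In the unit vector $(\Tr Y)^{-1/2}\sum_iY^{1/2}|i\rangle\otimes|i\rangle$, the operator $\sum_xH_x$ has expectation $1/\Tr Y$. Hence $\norm{\av_xH_x}>(1+\varepsilon)^2/t$.

This inequality persists when the $\Ao_x$ are replaced by sharp Naimark dilations on the common space $\Hc\otimes\mathbb C^n\supseteq\Hc\otimes|0\rangle$. Multiplying all $B_x(a)$ by a factor smaller than $1/(1+\varepsilon)$, we arrange that $\norm{\av_xH_x}=(1+\varepsilon)/t$. Let $\psi$ be a corresponding eigenvector with $\norm\psi^2=1/(1+\varepsilon)$.

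The first and third conditions in \eqref{eq:wit} now hold, and the second holds on average over $x$. To make it hold for each $x$, tensor both spaces with $\mathbb C^k$ and pass to
\[
\sum_s\Ao_{x+s}(a)\otimes|s\rangle\langle s|,\qquad \sum_sB_{x+s}(a)\otimes|s\rangle\langle s|,\qquad \frac1{\sqrt k}\sum_s\psi\otimes|s,s\rangle,
\]
with indices taken modulo $k$.
\end{proof}

Fix an $\varepsilon$-witness. We omit tensor products with the identity. For $J\subsetneq[k]$, define
\[
S_J=\sum_{y\in J}B_y(a_y),\qquad R_J=(\id-S_J)^{-1},\qquad\Delta_J=S_J-P_J/t,\qquad Q_J(\chi)=\E\ip\chi{R_J\chi},
\]
where the vector $\chi$ may depend on $(a_y)_{y\in J}$. The operators $S_J$ and $P_J$ act on different tensor factors, so they commute. The quadratic form $Q_J$ is positive, hence convex.

The role of the trace in Theorem \ref{thm:spec} will be taken by the deterministic vectors
\[
\varphi_x=tH_x\psi,\qquad\varphi^J=\av_{x\notin J}\varphi_x,\qquad\xi_x=\varphi_x-\varphi^\emptyset,\qquad\xi^J=\varphi^J-\varphi^\emptyset .
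\]
By \eqref{eq:wit}, $\varphi^\emptyset=(1+\varepsilon)\psi$ has squared norm $1+\varepsilon$ and is orthogonal to every $\xi_x$. Also $\sum_x\xi_x=0$. Thus, for $|J|=j$,
\begin{equation}\label{eq:geom}
\norm{\varphi^J}^2-1=\varepsilon+\norm{\xi^J}^2,\qquad
\sum_{y\in J}\big(\ip{\varphi_y}{\varphi^J}-1\big)=j\varepsilon-(k-j)\norm{\xi^J}^2 .
\end{equation}

We need some scalar parameters. For $j=k-1,\dots,1$, set
\[
m_j=\frac t{t-r_{j-1}},\qquad c_j=b_j+\frac12,\qquad b_{j-1}=\frac{c_j}{m_j},\qquad\text{starting from }b_{k-1}=0 .
\]
Then $r_j=1+(j/n)(m_j-1)$. Proposition \ref{prop:lag}, item (ii), gives the first of the following bounds; the second follows by downward induction from $1/m_j\leq1-1/t$:
\begin{equation}\label{eq:par}
m_j\leq m_{k-1}=1+\frac{n(t-1)}{k-1},\qquad\frac12\leq c_j\leq\frac t2 .
\end{equation}

\begin{definition}
Let $f(u)=u^2\max\{u-4,0\}$, $F_J=f(P_J)^{1/2}$ and $U_J=\E\sum_{y\in J}(\id-\Ao_y(a_y))B_y(a_y)$, so that $0\leq U_J\leq\id$. The \emph{resolvent average}, the \emph{gain} and the \emph{loss} at level $j$ are
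\begin{gather*}
\Phi_j=\av_{|J|=j}Q_J\big((\id+b_j\Delta_J)\varphi^J\big),\\
G_j=\av_{|J|=j}\Big\{(2-t-2\gamma)\norm{\xi^J}^2+\ip{\varphi^J}{U_J\varphi^J}\Big\},\qquad
L_j=\frac14\av_{|J|=j}Q_J(F_J\varphi^J).
\end{gather*}
\end{definition}

If $n\geq9k$, then $t<16/9$ and $2-t-2\gamma>0$, so the gain is nonnegative.

\begin{theorem}\label{thm:rec}
Let $n\geq9k$. Every $\varepsilon$-witness has the following properties.
\begin{enumerate}[(i)]
\item $\Phi_0\geq r_0$ and $\Phi_{k-1}<r_{k-1}$.
\item For $j=1,\dots,k-1$,
\[
\Phi_j-r_j\geq\frac{jm_j^2}{nt}\,(\Phi_{j-1}-r_{j-1})+\varepsilon+G_j-L_j .
\]
\item There is a level $j\in\{1,\dots,k-1\}$ with $L_j>\varepsilon+G_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Clearly $\Phi_0=1+\varepsilon$. For $x\notin J$, the inequality $B_x(a)<\id-S_J$ is equivalent to
\begin{equation}\label{eq:BRB}
B_x(a)^{1/2}R_JB_x(a)^{1/2}<\id .
\end{equation}
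The projections $\Ao_x(a)$ are mutually orthogonal and commute with $R_J$, so
\[
Q_J(\varphi_x)=t^2\sum_a\E\ip\psi{\Ao_x(a)B_x(a)R_JB_x(a)\psi}<t^2\ip\psi{H_x\psi}=t .
\]
Taking $J=[k]\setminus x$ and recalling that $b_{k-1}=0$, we get $\Phi_{k-1}<t=r_{k-1}$.

(ii) Fix $J$ with $|J|=j$. Write $\varphi,b,c,m$ for $\varphi^J,b_j,c_j,m_j$, and put $\chi=(\id+c\Delta_J)\varphi$.

\emph{Step 1: splitting into single observables.} For real numbers $s<1$ and $\alpha$, with $\delta=s-\alpha$,
\begin{equation}\label{eq:key}
\frac{(1+b\delta)^2}{1-s}=\frac{\alpha(1+c\delta)^2}{1-s}+1+2c\delta+\frac{\delta^2\big[(c+\frac12)^2-c^2\alpha\big]}{1-s}.
\end{equation}
Indeed, after multiplication by $1-s$ the right hand side is $(1-\delta)(1+2c\delta)+(c+\frac12)^2\delta^2=(1+b\delta)^2$.

We apply \eqref{eq:key} to the commuting operators $s=S_J$ and $\alpha=P_J/t$. By \eqref{eq:par}, $t(1+1/(2c))^2\geq(t+1)^2/t\geq4$, so the square bracket is at least $(c^2/t)(4-t\alpha)$. When $t\alpha>4$ we have $\delta^2\leq\alpha^2$, and moreover $c^2/t^3\leq1/4$. The last term of \eqref{eq:key} is therefore at least $-f(P_J)R_J/4$. Since $\E\Delta_J=U_J+\frac1n\sum_{y\in J}(H_y-\id/t)$, we obtain
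\begin{multline}\label{eq:step1}
Q_J\big((\id+b\Delta_J)\varphi\big)\geq\frac1t\sum_{y\in J}Q_J\big(\Ao_y(a_y)\chi\big)+\Big(1-\frac{2cj}{nt}\Big)\norm\varphi^2\\
+\frac{2c}n\sum_{y\in J}\ip\varphi{H_y\varphi}+2c\ip\varphi{U_J\varphi}-\frac14Q_J(F_J\varphi).
\end{multline}

\emph{Step 2: removing one observable.} Let $y\in J$ and $I=J\setminus y$. We use
\[
\ip w{R_Jw}\geq2\re\ip w{w'}-\ip{w'}{(\id-S_J)w'}
\]
with $w=\Ao_y(a_y)\chi$ and $w'=\Ao_y(a_y)u$, where $u$ depends only on $(a_i)_{i\in I}$. Performing the average over $a_y$ gives
\[
nQ_J\big(\Ao_y(a_y)\chi\big)\geq\E\Big\{2\re\ip{(1-\tfrac ct+c\Delta_I)\varphi}u-\ip u{(\id-S_I)u}+\ip u{H_yu}+2c\re\ip\varphi{H_yu}\Big\}.
\]
Positivity of $H_y$, applied to $w-\mu\psi$, yields
\begin{equation}\label{eq:lin}
\ip w{H_yw}\geq\frac{2\mu\re\ip{\varphi_y}w-\mu^2}t
\end{equation}
for every vector $w$ and real $\mu$. We take $w=u+c\varphi$ and $\mu=c+t(m-1)$, and then maximise over $u$. With
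\[
v_{I,y}=\Big(1-\frac ct+c\Delta_I\Big)\varphi^{I\cup y}+\frac\mu t\,\varphi_y,\qquad\pi_y=\re\ip{\varphi_y}\varphi,
\]
the result is
\begin{equation}\label{eq:step2}
nQ_J\big(\Ao_y(a_y)\chi\big)\geq Q_I(v_{I,y})+\frac{2\mu c\,\pi_y-\mu^2}t-c^2\ip\varphi{H_y\varphi}.
\end{equation}

\emph{Step 3: the remaining terms.} Insert \eqref{eq:step2} into \eqref{eq:step1}. The total coefficient of $\ip\varphi{H_y\varphi}$ is $(2c-c^2/t)/n\geq0$, and $\ip\varphi{H_y\varphi}\geq(2\pi_y-1)/t$ by \eqref{eq:lin} with $\mu$ replaced by $1$. Furthermore,
\[
\Big(2c-\frac{c^2}t\Big)(2\pi_y-1)+\frac{2\mu c\,\pi_y-\mu^2}t=2c-t(m-1)^2+2c(m+1)(\pi_y-1).
\]
By \eqref{eq:geom}, the terms containing neither $U_J$ nor one of the forms $Q_I,Q_J$ add up to at least
\[
1-\frac jn(m-1)^2+\varepsilon\Big(1+\frac{2cjm}{nt}\Big)+\Big[1-\frac{2c}{nt}\big(k+m(k-j)\big)\Big]\norm{\xi^J}^2 .
\]
By \eqref{eq:par}, the square bracket is at least $1-\big(2k-1+n(t-1)\big)/n\geq2-t-2\gamma$.

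\emph{Step 4: averaging.} A uniformly chosen pair $(J,y\in J)$ corresponds to a uniformly chosen pair $(I,y\notin I)$. For fixed $I$, both $\varphi^{I\cup y}$ and $\varphi_y$ have average $\varphi^I$ over $y\notin I$. Hence
\[
\av_{y\notin I}v_{I,y}=(m+c\Delta_I)\varphi^I=m(\id+b_{j-1}\Delta_I)\varphi^I .
\]
The convexity of $Q_I$ and the inequality $2c\geq1$ now give
\[
\Phi_j\geq\frac{jm^2}{nt}\,\Phi_{j-1}+1-\frac jn(m-1)^2+\varepsilon+G_j-L_j .
\]
Since $mr_{j-1}=t(m-1)$, we have $r_j=\frac{jm^2}{nt}r_{j-1}+1-\frac jn(m-1)^2$. Subtracting this equality proves (ii).

(iii) Otherwise (ii) would propagate $\Phi_j\geq r_j$ from $j=0$ to $j=k-1$, contradicting (i).
\end{proof}

\subsection{The Laguerre bound for the robustness}

By Theorem \ref{thm:rec}, a witness can exist only because of the spectrum of $P_J$ above $4$. The next two lemmas, proved in Appendix \ref{app}, show that this part of the spectrum is unlikely, and that for large $n$ its contribution is dominated by the gain.

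\begin{lemma}\label{lem:tail}
Let $n\geq9k$. For any sharp observables and any $J\subseteq[k]$,
\[
\norm{\E f(P_J)}\leq11\gamma^4,\qquad\norm{\E[f(P_J)\,|\,a_y]}\leq11\gamma^3\quad\forall y\in J .
\]
\end{lemma}

\begin{lemma}\label{lem:rel}
Let $k\geq6$ and $n\geq8k^4$. Every $0$-witness satisfies $L_j\leq G_j$ for $j=1,\dots,k-1$.
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\Ao$ be any family of $k$ observables with $n$ outcomes, in any finite dimension.
\begin{enumerate}[(i)]
\item If $n\geq8k^4$, or if $k\leq5$ and $n\geq9k$, then $\displaystyle\eta(\Ao)\geq\frac{\lambda_{k,n}}k$.
\item If $n\geq9k$, then $\displaystyle\eta(\Ao)\geq\Big(1-\frac{5k^2}{n^2}\Big)\frac{\lambda_{k,n}}k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) In both cases $n\geq9k$. If the claim fails, Proposition \ref{prop:wit} provides a $0$-witness. For $k\leq5$, every $J\subsetneq[k]$ has $P_J\leq4\id$, so $L_j=0\leq G_j$. For $k\geq6$, Lemma \ref{lem:rel} gives $L_j\leq G_j$. Either way we contradict Theorem \ref{thm:rec}, item (iii).

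(ii) Let $\varepsilon=\sqrt5\,\gamma^2$, and suppose that an $\varepsilon$-witness exists. By \eqref{eq:wit}, $\norm{R_J}\leq(1+\varepsilon)/\varepsilon$ and $\norm{\varphi_x}^2\leq t^2\norm{H_x}\ip\psi{H_x\psi}\leq t/(1+\varepsilon)$. As $\varphi^J$ is deterministic, Lemma \ref{lem:tail} gives
\[
L_j\leq\frac{11\,t\,\gamma^4}{4\varepsilon}\leq\frac{5\gamma^4}\varepsilon=\varepsilon
\]
for all $j$. This again contradicts Theorem \ref{thm:rec}, item (iii). By Proposition \ref{prop:wit}, $k\eta_{k,n}\geq t/(1+\varepsilon)^2\geq(1-5\gamma^2)\,t$.
\end{proof}

\begin{remark}[Steering]
For any observables $\Ao_x$, positive operators $B_x(a)$ and bipartite state $\rho$, the inequalities $\Mo_{[x]}(a)\geq\eta(\Ao)\Ao_x(a)$ imply, under the hypotheses of item (i),
\[
\sum_{x,a}\Tr\{\rho\,\Ao_x(a)\otimes B_x(a)\}\leq\frac k{\lambda_{k,n}}\,\max_{\vec a}\Big\Vert\sum_xB_x(a_x)\Big\Vert .
\]
The maximum is the local hidden state bound. Thus no steering inequality with positive coefficients, $k$ settings and $n$ outcomes is violated by a factor larger than $k/\lambda_{k,n}$.
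\end{remark}

\section{Sharpness of the bounds}\label{sec:sharp}

\subsection{Haar random sharp observables}

Random observables are known to be close to maximally incompatible in several regimes \cite{BLN25}. Here we need only a standard norm estimate from free probability. Take a sharp observable on $\mathbb C^{nd}$ whose projections have rank $d$, and let $\Ao^{(d)}$ consist of its conjugates by $k$ independent Haar unitaries.

\begin{proposition}\label{prop:haar}
Almost surely, $\limsup_{d\to\infty}k\,\eta(\Ao^{(d)})\leq(1+\sqrt\gamma)^2$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the free product of $k$ copies of $\Zn$, and let $\Pi_x(a)$ be the spectral projections of left translation by the $x$-th generator on $\ell^2(\Gamma)$. By strong asymptotic freeness \cite{CM14}, the norm of any fixed polynomial in the $\Ao^{(d)}_x(a)$ converges almost surely to the norm of the same polynomial in the $\Pi_x(a)$.

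Let $E_x$ project onto the reduced words that begin with a nontrivial element of the $x$-th factor. These projections are mutually orthogonal, and $(\id-E_x)\Pi_x(a)(\id-E_x)=(\id-E_x)/n$. For a unit vector $v$, therefore,
\[
\Big(\sum_x\norm{\Pi_x(a_x)v}^2\Big)^{1/2}\leq\Big(\sum_x\norm{E_xv}^2\Big)^{1/2}+\sqrt{\frac kn}\leq1+\sqrt\gamma .
\]
There are finitely many strings $\vec a$, so the claim follows from \eqref{eq:Lambda}.
\end{proof}

\begin{corollary}
The inequalities \eqref{eq:asym} hold for all $n\geq9k$. In particular,
\[
\eta_{k,n}=\frac1k+\frac{2+o(1)}{\sqrt{kn}}\qquad\text{as }k\to\infty,\ \ k/n\to0 .
\]
\end{corollary}
\begin{proof}
The upper bound is Proposition \ref{prop:haar}. The lower bound follows from Theorem \ref{thm:main}, item (ii), Proposition \ref{prop:lag}, item (iii), and $5\lambda_{k,n}<9$.
\end{proof}

The value $1/k$ is obtained trivially, by measuring one of the observables chosen at random. The corollary identifies, with its exact constant, the improvement on this strategy that can be guaranteed for every family.

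\subsection{Unbiased observables}

For $k=2$ the Laguerre bound is attained by mutually unbiased bases. For $k=3$, the robustness of three-fold unbiased measurements is computed in \cite{DF26} and equals $\lambda_{3,n}/3$. Theorem \ref{thm:main}, item (i), is therefore also tight for every $n\geq27$ for which such a triple exists.

\section{Conclusions}\label{sec:concl}

We have proved the Laguerre bound for any number of observables once the number of outcomes is large enough, with no assumption on sharpness or dimension. Its spectral form holds for all $k$ and $n$. Together with the random construction, the lower bounds determine $\eta_{k,n}-1/k$ asymptotically when $1\ll k\ll n$.

The robustness bound for the remaining values of $n$ is open. Our proof uses the size of $n$ in two places: to make the coefficient of $\norm{\xi^J}^2$ in Step 3 nonnegative, and to control the loss $L_j$. The regime in which $k$ and $n$ are comparable is of particular interest, since there \eqref{eq:conj} would fix the leading term of $\eta_{k,n}$. We also do not know whether the Laguerre bound is ever attained with $k\geq4$ and $n\geq3$. Finally, the joint measurements behind Theorem \ref{thm:main} are obtained by duality, and an explicit description of them would be useful.

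\appendix

\section{Proofs of the tail estimates}\label{app}

\subsection{Large eigenvalues of a random sum of projections}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Write $\Ao_x(a)=\frac1n\sum_{s\in\Zn}\rme^{-2\pi\mathrm ias/n}V_x^s$ with $V_x$ unitary. Consider a word $x_1,\dots,x_p$ with $\nu$ distinct letters. The product $\Ao_{x_1}(a_{x_1})\cdots\Ao_{x_p}(a_{x_p})$ is an average of unitaries indexed by $(s_1,\dots,s_p)\in\Zn^p$. Taking $\E$ retains only the terms in which the exponents belonging to each letter sum to zero, and these form a fraction $n^{-\nu}$ of all terms. Hence
\[
\norm{\E\,\Ao_{x_1}(a_{x_1})\cdots\Ao_{x_p}(a_{x_p})}\leq n^{-\nu}.
\]
The right hand side is the corresponding moment of independent Bernoulli variables with mean $1/n$. If we condition on $a_y$, the same argument applies with the $y$-th Bernoulli variable replaced by $1$.

Put $\theta=\ln(1/\gamma)>2$. Summing the exponential series gives
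\[
\norm{\E\,\rme^{\theta P_J}}\leq\Big(1+\frac{\rme^\theta-1}n\Big)^k\leq\rme,\qquad\norm{\E[\rme^{\theta P_J}|\,a_y]}\leq\frac\rme\gamma .
\]
For $v\geq0$ we have $f(4+v)\leq16v\,\rme^{v/2}\leq4\rme^{2v}$. So $f(u)\leq4\gamma^4\rme^{\theta u}$ for all $u\geq0$, and both claims follow from $4\rme<11$.
\end{proof}

\subsection{Comparison of the loss with the gain}

\begin{proof}[Proof of Lemma \ref{lem:rel}]
Here $\varphi^\emptyset=\psi$, $\gamma\leq1/1728$ and $t<1.05$. We compare both $G_j$ and $L_j$ with the number $\zeta$ defined by
\[
e_x(a)=\big(B_x(a)-\Ao_x(a)/t\big)\psi,\qquad\zeta_x=\sum_a\norm{e_x(a)}^2,\qquad\zeta=\av_x\zeta_x .
\]

\emph{The gain.} Let $\omega_x=\sum_a\ip\psi{(\id-\Ao_x(a))B_x(a)\psi}$, $\omega=\av_x\omega_x$ and $\sigma^2=\av_x\norm{\xi_x}^2$. Split $e_x(a)$ along $\Ao_x(a)$ and its complement. Since $\sum_a\Ao_x(a)e_x(a)=\xi_x/t$ and $B_x(a)^2\leq B_x(a)$, we find $\zeta\leq\sigma^2+\omega$.

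From $\psi=\varphi^J-\xi^J$ and $0\leq U_J\leq\id$ we get $\ip\psi{U_J\psi}\leq2\ip{\varphi^J}{U_J\varphi^J}+2\norm{\xi^J}^2$. As $2-t-2\gamma\geq1/2$, it follows that
\[
G_j\geq\av_{|J|=j}\Big\{\frac14\norm{\xi^J}^2+\frac18\ip\psi{U_J\psi}\Big\}=\frac{j\sigma^2}{4(k-j)(k-1)}+\frac{j\omega}{8n},
\]
where we used $\sum_x\xi_x=0$ to compute the first average. Since $n\geq k^2$,
\begin{equation}\label{eq:gain}
G_j\geq\frac{j\zeta}{8n}.
\end{equation}

\emph{The loss.} Let $|J|=j$ and write $\norm\chi_2=(\E\norm\chi^2)^{1/2}$. We have $\Delta_J\psi=\sum_{y\in J}e_y(a_y)$. The operator $\Delta_J$ commutes with $F_J$, and $-\Delta_J\geq4/t-1$ on the range of $F_J$. The conditional estimate of Lemma \ref{lem:tail} then gives
\begin{equation}\label{eq:Fpsi}
\norm{F_J\psi}_2^2\leq\Big(\frac t{4-t}\Big)^2j\sum_{y\in J}\norm{F_Je_y(a_y)}_2^2\leq1.4\,\gamma^3\,\frac jn\sum_{y\in J}\zeta_y .
\end{equation}

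Now let $x\notin J$. By \eqref{eq:BRB}, $\norm{R_J^{1/2}B_x(a)}\leq1$. Moreover, $F_J$ commutes with $B_x(a)$, and $\Ao_x(a)\psi=tB_x(a)\psi-te_x(a)$. Therefore
\begin{align*}
Q_J(F_J\varphi_x)^{1/2}&\leq t\sum_a\norm{F_J\Ao_x(a)\psi}_2\leq t^2\Big(n\norm{F_J\psi}_2+\sum_a\norm{F_Je_x(a)}_2\Big)\\
&\leq t^2\Big(n\norm{F_J\psi}_2+\sqrt{11\,n\gamma^4\zeta_x}\Big).
\end{align*}
The last step uses the unconditional estimate of Lemma \ref{lem:tail} and the Cauchy--Schwarz inequality.

By convexity, $Q_J(F_J\varphi^J)\leq\av_{x\notin J}Q_J(F_J\varphi_x)$. Squaring the previous bound, inserting \eqref{eq:Fpsi} and averaging over $J$ and $x$, we arrive at
\[
L_j\leq\frac{t^4}2\big(1.4\,n\gamma^3j^2+11\,n\gamma^4\big)\zeta\leq n\gamma^3j^2\zeta\leq\frac{k^4}n\cdot\frac{j\zeta}n\leq\frac{j\zeta}{8n}.
\]
Together with \eqref{eq:gain}, this proves the lemma.
\end{proof}

\begin{thebibliography}{99}
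\bibitem{HSTZ14} T. Heinosaari, J. Schultz, A. Toigo, M. Ziman, Maximally incompatible quantum observables, Phys. Lett. A \textbf{378}, 1695 (2014).
\bibitem{HMZ16} T. Heinosaari, T. Miyadera, M. Ziman, An invitation to quantum incompatibility, J. Phys. A \textbf{49}, 123001 (2016).
\bibitem{CHT19} C. Carmeli, T. Heinosaari, A. Toigo, Quantum incompatibility witnesses, Phys. Rev. Lett. \textbf{122}, 130402 (2019).
\bibitem{SSC19} P. Skrzypczyk, I. \v Supi\'c, D. Cavalcanti, All sets of incompatible measurements give an advantage in quantum state discrimination, Phys. Rev. Lett. \textbf{122}, 130403 (2019).
\bibitem{UKSYG19} R. Uola, T. Kraft, J. Shang, X.-D. Yu, O. G\"uhne, Quantifying quantum resources with conic programming, Phys. Rev. Lett. \textbf{122}, 130404 (2019).
\bibitem{DFK19} S. Designolle, M. Farkas, J. Kaniewski, Incompatibility robustness of quantum measurements: a unified framework, New J. Phys. \textbf{21}, 113053 (2019).
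\bibitem{TFRBK21} A. Tavakoli, M. Farkas, D. Rosset, J.-D. Bancal, J. Kaniewski, Mutually unbiased bases and symmetric informationally complete measurements in Bell experiments, Sci. Adv. \textbf{7}, eabc3847 (2021).
\bibitem{Des26} S. Designolle, Most incompatible measurements and sum-of-squares optimisation, New J. Phys. \textbf{28}, 064509 (2026).
\bibitem{DSFB19} S. Designolle, P. Skrzypczyk, F. Fr\"owis, N. Brunner, Quantifying measurement incompatibility of mutually unbiased bases, Phys. Rev. Lett. \textbf{122}, 050402 (2019).
\bibitem{DF26} S. Designolle, M. Farkas, $k$-fold unbiased measurements and maximal incompatibility, arXiv:2609.20728 (2026).
\bibitem{HL72} O. J. Heilmann, E. H. Lieb, Theory of monomer-dimer systems, Commun. Math. Phys. \textbf{25}, 190 (1972).
\bibitem{MSS14} A. W. Marcus, D. A. Spielman, N. Srivastava, Ramanujan graphs and the solution of the Kadison--Singer problem, Proceedings of the International Congress of Mathematicians, Seoul (2014).
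\bibitem{Sze} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society (1975).
\bibitem{OW10} J. Oppenheim, S. Wehner, The uncertainty principle determines the nonlocality of quantum mechanics, Science \textbf{330}, 1072 (2010).
\bibitem{UBGP15} R. Uola, C. Budroni, O. G\"uhne, J.-P. Pellonp\"a\"a, One-to-one mapping between steering and joint measurability problems, Phys. Rev. Lett. \textbf{115}, 230402 (2015).
\bibitem{BLN25} A. Bluhm, C. Lancien, I. Nechita, Random measurements are almost maximally incompatible, preprint (2025).
\bibitem{CM14} B. Collins, C. Male, The strong asymptotic freeness of Haar and deterministic matrices, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47}, 147 (2014).
\end{thebibliography}

\end{document}
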